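\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A Direct Proof of the $h$-Principle for Transverse Maps]{A Direct Proof of the $h$-Principle for Maps Transverse to Bracket-Generating Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the complete $h$-principle for maps transverse to a smooth bracket-generating distribution. It consists of one explicit perturbation and an induction on the length of Lie brackets. Neither constant growth nor analyticity is assumed, so Gromov's question is answered in general.
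\end{abstract}

\maketitle

\section{Introduction}
Let $\D \subset TM$ be a \emph{distribution}, that is, a smooth subbundle, and let $\lambda : TM \to Q = TM/\D$ be the quotient map. One calls $\D$ \emph{bracket-generating} when its sections and their iterated Lie brackets span every tangent space of $M$. A smooth map $u : \Sigma \to M$ is \emph{transverse} to $\D$ when $\lambda \circ du : T\Sigma \to u^*Q$ is onto. The following statement was set as an exercise by Gromov \cite[pg.~84]{Gro86}.

\begin{theorem*}
If $\D$ is bracket-generating, then for every manifold $\Sigma$ the $h$-principle holds for maps $\Sigma \to M$ transverse to $\D$.
\end{theorem*}

Gromov's suggested proof needs the curves tangent to $\D$ to be microflexible, which fails because of the rigid curves of Bryant and Hsu \cite{BH}. His strategy does work for contact structures \cite[\S 14.2]{EM}. After singular curves are discarded, it also works for Engel structures \cite{PP}, for real analytic distributions (del Pino and Shin \cite{PS}), and for smooth distributions of constant growth (Bhowmick \cite{Bho}). In the last two cases the main task is to show that the discarded jets have infinite codimension. This is done with subanalytic stratifications in \cite{PS}. In \cite{Bho} it is done with a recursive computation of determinants, which is combined with the Nash--Gromov implicit function theorem and the theory of flexible sheaves. Mart\'inez-Aguinaga and del Pino \cite{MP} treat curves, including embedded ones, by an independent geometric method, again under constant growth.

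In this article we prove the theorem for all smooth bracket-generating distributions, in its parametric, relative and $C^0$-dense form (Theorem~\ref{thm:maps}). To our knowledge, this generality is new. The proof uses only the chain rule, the definition of the Lie derivative and standard facts about fibre bundles. Horizontal curves play no role in it, and we do not reprove the results of \cite{PS, Bho} about them.

We show that \emph{every} bundle map $T\Sigma \to u^*Q$ is approximated by $\lambda \circ du'$ for some $u'$ that is $C^0$-close to $u$ (Theorem~\ref{thm:approx}). The idea is as follows. Move $u$ along a field $X \in \Gamma\D$ for a time $t$, and then along a field $V$ for a time $s$, where $s, t$ are small, rapidly oscillating functions on $\Sigma$. Up to a small error, the differential gains
\[ X \otimes dt \; + \; V \otimes ds \; + \; [X,V] \otimes s\,dt. \]
The first two terms are large. However, the first vanishes modulo $\D$, and the second can be removed by induction if $V$ is a shorter bracket than $[X,V]$. The third term is the one we want.

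Both ingredients have a history. Adding one term $a\,d\ell$ at a time by a fast oscillation goes back to Nash \cite{Nash} and underlies Gromov's convex integration \cite[\S 2.4]{Gro86}. Schikorra \cite{Sch} has recently used such corrugations to construct H\"older maps annihilating a Pfaffian form of constant positive rank. Producing brackets by oscillation is classical in control theory \cite{HH, KJ, SL}, as is adding them one at a time by an inductive approximation; see for instance \cite{ABS}. Our observation is that, modulo $\D$, this induction controls the whole differential of a map uniformly, in any dimension.

Section~\ref{sec:dist} fixes the terminology and records two formulas for flows. Section~\ref{sec:approx} proves the approximation theorem. Section~\ref{sec:hprin} deduces the $h$-principle for transverse maps and then, with one ordinary corrugation, for transverse immersions (Theorem~\ref{thm:imm}).

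\section{Bracket-Generating Distributions and Flows}\label{sec:dist}
All manifolds, maps and sections are smooth, and $M$ has no boundary.

\begin{defn}\label{defn:bracket}
A \emph{bracket of length $1$} is a compactly supported section of $\D$. A \emph{bracket of length $r+1$} is a vector field $[X,V]$, where $X$ and $V$ are brackets of lengths $1$ and $r$. The distribution $\D$ is \emph{bracket-generating} if, for each $y \in M$, the values at $y$ of all brackets span $T_yM$.
\end{defn}

Cutting off local sections shows that this is the usual notion. The lengths needed may vary with $y$ and need not be bounded. A bracket $V$ has compact support, so it has a global flow $\phi^V_s$.

\begin{lemma}\label{lemma:flows}
Let $X, V$ be compactly supported vector fields on $M$.
\begin{enumerate}
\item For $u : \Sigma \to M$ and $f : \Sigma \to \R$, the map $u' = \phi^V_f(u)$ given by $x \mapsto \phi^V_{f(x)}(u(x))$ satisfies
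\[ du' = V(u') \otimes df + d\phi^V_f \circ du, \]
where $d\phi^V_f$ denotes, at $x$, the differential of the diffeomorphism $\phi^V_{f(x)}$.
\item As $s \to 0$, we have $(\phi^V_s)_* X = X + s[X,V] + O(s^2)$ uniformly on $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first formula is the chain rule. The second is Taylor's formula, since the derivative of $(\phi^V_s)_*X$ at $s = 0$ is $-\mathcal{L}_V X = [X,V]$.
\end{proof}

\section{Approximation Modulo the Distribution}\label{sec:approx}
We include parameters from the start. Fix a compact manifold $P$, possibly with boundary, and put $B = P \times \Sigma$. We write $T\Sigma$ also for its pullback to $B$. The symbol $d$ means the differential along $\Sigma$, and a \emph{$1$-form} is a section of $T^*\Sigma$ over $B$.

Consider the following two fibre bundles over $B$:
\begin{align*}
\J &= \{(b,y,G) \mid b \in B,\ y \in M,\ G \in \hom(T_b\Sigma, T_yM)\}, \\
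\E &= \{(b,y,F) \mid b \in B,\ y \in M,\ F \in \hom(T_b\Sigma, Q_y)\}.
\end{align*}
Thus $\J = P \times J^1(\Sigma, M)$, and composition with $\lambda$ defines an affine bundle $\pi : \J \to \E$. Sections of $\J$ and $\E$ are written as pairs $(u,G)$ and $(u,F)$, where $u : B \to M$. The \emph{holonomic} sections of $\E$ are those of the form
\[ \sigma_u = (u, \lambda\, du). \]

\begin{theorem}\label{thm:approx}
Let $\D$ be bracket-generating. Let $(u,F)$ be a section of $\E$ with $F = \lambda\, du$ near a closed set $A \subset B$, and let $U \subset \E$ be an open set containing its image. Then there is a map $u' : B \to M$, equal to $u$ near $A$, such that $\sigma_{u'}(B) \subset U$.
\end{theorem}

\subsection{Adding One Bracket}
A vector field $V$ on $M$ and a $1$-form $\beta$ define a translation
\[ T_{V,\beta} : \E \to \E, \qquad (b,y,F) \mapsto \big(b,\, y,\, F + \lambda V(y) \otimes \beta(b)\big). \]
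Fix a map $u_0 : B \to M$ and a relatively compact open set $\Omega \subset B$. Let $\mathcal{S}$ be the space of sections of $\E$ that agree with $\sigma_{u_0}$ outside $\Omega$, with the topology of uniform convergence. Let $\Hol$ be the closure in $\mathcal{S}$ of the set of holonomic sections belonging to $\mathcal{S}$. If $\beta$ has compact support in $\Omega$, then composition with $T_{V,\beta}$ is a continuous map $\mathcal{S} \to \mathcal{S}$.

\begin{prop}\label{prop:key}
For every bracket $W$ and every $1$-form $\beta$ with compact support in $\Omega$, we have $T_{W,\beta}(\Hol) \subset \Hol$.
\end{prop}
\begin{proof}
We induct on the length of $W$. For length $1$, the map $T_{W,\beta}$ is the identity. So let $W = [X,V]$ with $X \in \Gamma\D$, and assume the claim for $V$ and all $1$-forms with compact support in $\Omega$.

By a partition of unity, $\beta$ is a finite sum of forms $a\,d\ell$, where $a, \ell$ are functions on $B$ and $a$ has compact support in $\Omega$. Since $T_{W,\beta+\beta'} = T_{W,\beta} \circ T_{W,\beta'}$, we may assume that $\beta = a\,d\ell$. By continuity, it suffices to show that $T_{W,\beta}\,\sigma_u \in \Hol$ for each holonomic $\sigma_u \in \mathcal{S}$.

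Choose a function $\chi$ with compact support in $\Omega$ and equal to $1$ on $\supp a$. For $\eps > 0$, put $\theta = \ell/\eps^2$ and
\[ s = 2\eps\, a \cos\theta, \qquad t = \eps\, \chi \sin\theta, \qquad h = -\tfrac12 \eps^2 a \sin 2\theta. \]
Then, uniformly as $\eps \to 0$, the functions $s,t,h$ are $O(\eps)$, while $dt = O(\eps^{-1})$ and $dh = O(1)$. Moreover,
\begin{equation}\label{eqn:area}
s\,dt + dh = (2\cos^2\theta - \cos 2\theta)\, a\,d\ell + O(\eps^2) = \beta + O(\eps^2).
\end{equation}
Define
\[ u_\eps = \phi^V_s\big(\phi^X_t\big(\phi^W_h(u)\big)\big). \]
This map equals $u$ outside $\supp\chi$, so $\sigma_{u_\eps} \in \Hol$. Also, $u_\eps \to u$ uniformly. Three applications of Lemma~\ref{lemma:flows}(1) give
\begin{align*}
du_\eps = {} & V(u_\eps) \otimes ds \; + \; \big((\phi^V_s)_* X\big)(u_\eps) \otimes dt \\
& + \; d\phi^V_s \circ d\phi^X_t \circ \Big( W\big(\phi^W_h(u)\big) \otimes dh + d\phi^W_h \circ du \Big).
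\end{align*}
Apply $\lambda$ to this identity. In the estimates below, bounded tensors at the nearby points $u_\eps(b)$ and $u(b)$ are compared in finitely many local trivializations covering the compact set $u(\overline{\Omega})$.

Since $\lambda X = 0$ identically and $s^2\,dt = O(\eps)$, Lemma~\ref{lemma:flows}(2) shows that the second term becomes $\lambda W(u) \otimes s\,dt + O(\eps)$. In the third term, $dh$ and $du$ are bounded on $\overline{\Omega}$, and the three flows are $O(\eps)$-close to the identity in $C^1$. This term therefore becomes $\lambda W(u) \otimes dh + \lambda\,du + O(\eps)$. By \eqref{eqn:area},
\[ \lambda\,du_\eps - \lambda V(u_\eps) \otimes ds = \lambda\,du + \lambda W(u) \otimes \beta + O(\eps). \]
In other words,
\[ T_{V,-ds}\,\sigma_{u_\eps} \longrightarrow T_{W,\beta}\,\sigma_u \quad \text{in $\mathcal{S}$ as $\eps \to 0$.} \]
For each fixed $\eps$, the $1$-form $-ds$ has compact support in $\Omega$, so the left side belongs to $\Hol$ by the induction hypothesis. As $\Hol$ is closed, the limit belongs to $\Hol$ too.
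\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Near each point of $B$, the bundle $u^*Q$ has a frame consisting of sections $\lambda V(u)$, where the $V$ are brackets. This is the only use of the bracket-generating hypothesis. The support of $F - \lambda\,du$ misses $A$, so a partition of unity gives
\[ F = \lambda\,du + \sum_{j \ge 1} \lambda V_j(u) \otimes \beta_j. \]
Here each $V_j$ is a bracket, $\beta_j$ has compact support in $\Omega_j$, and $\{\Omega_j\}$ is a locally finite family of relatively compact open sets whose closures miss $A$.

Let $\Theta_m : \E \to \E$ be the translation by $\sum_{j > m} \lambda V_j(y) \otimes \beta_j$, so that $\Theta_{m-1} = \Theta_m \circ T_{V_m,\beta_m}$. We construct maps $u_m$ such that $\Theta_m \sigma_{u_m}$ takes values in $U$, starting from $u_0 = u$.

Suppose $u_{m-1}$ is given. By Proposition~\ref{prop:key}, the section $T_{V_m,\beta_m}\sigma_{u_{m-1}}$ is a uniform limit of sections $\sigma_w$ that agree with $\sigma_{u_{m-1}}$ outside $\Omega_m$. The corresponding sections $\Theta_m\sigma_w$ converge uniformly to $\Theta_{m-1}\sigma_{u_{m-1}}$ and agree with it outside $\Omega_m$. Since $\overline{\Omega}_m$ is compact and $U$ is open, one of them takes values in $U$. Let $u_m$ be this $w$.

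Over any compact subset of $B$, the sequence $u_m$ is eventually constant and $\Theta_m$ is eventually the identity. Hence $u' = \lim u_m$ is smooth and $\sigma_{u'}(B) \subset U$. Finally, $u' = u$ off the closed set $\bigcup_j \overline{\Omega}_j$, which misses $A$.
\end{proof}

\subsection{A Model Case}
The computation in Proposition~\ref{prop:key} can be checked by hand for $\D = \ker\omega$ on $\R^3$, where $\omega = dz - x\,dy$. Take $X = \partial_x$, $V = \partial_y + x\,\partial_z$ and $W = \partial_z$, cut off far from $u(\overline{\Omega})$. Writing $u = (x,y,z)$, we get $u_\eps = (x+t,\ y+s,\ z+h+s(x+t))$ and
\[ u_\eps^*\omega = u^*\omega + (s\,dt + dh) + s\,dx - t\,dy = u^*\omega + \beta + O(\eps). \]
Here $V$ is tangent to $\D$, so there is no term in $ds$ to remove.

\section{The $h$-Principles}\label{sec:hprin}
We regard an open relation in $J^1(\Sigma,M)$ as an open subset of $\J$. Its sections are the $P$-families of \emph{formal solutions}. The relation satisfies the \emph{complete $h$-principle} if the following holds for every $P$ and every closed set $A \subset B$.

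\begin{quote}
Let $(u,G)$ be a formal solution with $G = du$ near $A$, and let $N \subset B \times M$ be an open neighbourhood of the graph of $u$. Then there is a homotopy of formal solutions $(u_\tau, G_\tau)$, starting at $(u,G)$ and fixed near $A$, such that $G_1 = du_1$ and the graph of each $u_\tau$ lies in $N$.
\end{quote}

This is the parametric, relative and $C^0$-dense $h$-principle of \cite{Gro86, EM}. As usual, openness allows continuous families to be smoothed. Taking $P$ to be a disc and $A = \partial P \times \Sigma$ then shows that the inclusion of solutions into formal solutions is a weak homotopy equivalence.

\begin{theorem}\label{thm:maps}
Let $\D$ be any smooth bracket-generating distribution on $M$, and let $\Sigma$ be any manifold. Then the relation ``$\lambda G$ is surjective'', whose solutions are the maps $\Sigma \to M$ transverse to $\D$, satisfies the complete $h$-principle. The same holds for every open relation that depends on $G$ only through $\lambda G$.
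\end{theorem}

We first restate Theorem~\ref{thm:approx} in terms of homotopies.

\begin{lemma}\label{lemma:reduction}
Let $\D$ be bracket-generating and let $\Rel \subset \J$ be open. Every section $(u,G)$ of $\Rel$ with $G = du$ near $A$ is homotopic in $\Rel$, by a homotopy fixed near $A$, to a section $(u',G')$ with $\lambda G' = \lambda\,du'$.
\end{lemma}
\begin{proof}
The image of $\sigma = (u,\lambda G)$ is a closed submanifold of $\E$, and $\pi : \J \to \E$ is an affine bundle. So $\pi$ has a section $\rho$ with $\rho \circ \sigma = (u,G)$. Choose a tubular neighbourhood $U \subset \rho^{-1}(\Rel)$ of $\sigma(B)$ whose fibres are open balls in the fibres of $\E \to B$. Theorem~\ref{thm:approx} gives $u'$, equal to $u$ near $A$, with $\sigma_{u'}(B) \subset U$. Join $\sigma$ to $\sigma_{u'}$ by straight segments in these balls, and apply $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
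Apply Lemma~\ref{lemma:reduction} to the part of the relation lying over $N$. Then follow the homotopy $\big(u',\, (1-\tau)G' + \tau\,du'\big)$. It is fixed near $A$, and it stays in the relation because its image under $\pi$ does not move.
\end{proof}

\subsection{Transverse Immersions}
An immersion $u$ is called \emph{transverse} to $\D$ if $\lambda\,du$ has maximal rank everywhere. The corresponding relation asks that $G$ be injective and that $\lambda G$ have maximal rank. The next theorem was proved in \cite{PS} for analytic distributions and in \cite{Bho} for those of constant growth.

\begin{theorem}\label{thm:imm}
Let $\D$ be any smooth bracket-generating distribution on $M$, and suppose that $\dim\Sigma < \dim M$. Then immersions $\Sigma \to M$ transverse to $\D$ satisfy the complete $h$-principle.
\end{theorem}

After Lemma~\ref{lemma:reduction}, the error $G - du$ is tangent to $\D$, and ordinary convex integration removes it. We give the details, using the Bessel loops familiar from Kuiper's corrugation (see \cite{CDS}) and a corrugation formula of the type used in \cite{The}.

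\begin{proof}
If $\dim\Sigma \le \operatorname{rk} Q$, the relation says that $\lambda G$ is injective, and Theorem~\ref{thm:maps} applies. Suppose $\dim\Sigma > \operatorname{rk} Q$, and let $(u,G)$, $A$ and $N$ be given. By Lemma~\ref{lemma:reduction}, we may assume that $G - du$ takes values in $u^*\D$.

\medskip
\noindent\emph{Step 1: Decomposing the error.} The bundle $\ker \lambda G$ has positive rank. So near each point of $B$ there are coordinates on $\Sigma$ whose differentials all restrict nontrivially to it. A partition of unity now gives
\begin{equation}\label{eqn:decomp}
G = du + \sum_{j \ge m} X_j(u) \otimes a_j\,d\ell_j
\end{equation}
with $m = 1$ and the following properties. Each $X_j$ is a section of $\D$. Each $a_j$ is supported in the interior of a compact contractible coordinate neighbourhood $C_j \subset B \setminus A$, and the family $\{C_j\}$ is locally finite. Over $C_j$, the map $(\lambda G, d\ell_j) : T\Sigma \to u^*Q \oplus \R$ is surjective.

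Let $\Rel \subset \J$ consist of those $(b,y,G)$ for which $(b,y) \in N$, the map $G$ is injective, $\lambda G$ is surjective, and $(\lambda G, d\ell_j)$ is surjective whenever $b \in C_j$. This set is open.

It suffices to deform any section $(u,G)$ of $\Rel$ of the form \eqref{eqn:decomp}, within $\Rel$ and only over $C_m$, to one of the same form with $m+1$ in place of $m$. Indeed, by local finiteness these homotopies can then be concatenated. The result is fixed near $A$ and ends at a section $(u',du')$. From now on write $C = C_m$, $\ell = \ell_m$ and $v = a_m X_m(u)$.

\medskip
\noindent\emph{Step 2: Deforming $G$.} Over $C$, choose a section $\kappa$ of $\ker\lambda G$ with $d\ell(\kappa) = 1$. Also choose a section $\nu$ of $u^*\D$ that is nowhere in $\im G$. Such a $\nu$ exists because $u^*\D$ surjects onto $u^*TM/\im G$, which is a bundle of positive rank over the contractible set $C$. Define a real-linear map $\iota$ from $\mathbb{C}$ to each fibre of $u^*\D|_C$ by $\iota(1) = G\kappa$ and $\iota(i) = \nu$. It is injective modulo $G(\ker d\ell)$.

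For $z \in \mathbb{C}$ and $\tau \in [0,1]$, put
\[ G_{z,\tau} = G + \big(\iota(z-1) - \tau v\big) \otimes d\ell. \]
Then $\lambda G_{z,\tau} = \lambda G$. Moreover, $G_{z,\tau}$ agrees with $G$ on $\ker d\ell$ and sends $\kappa$ to $\iota(z) - \tau v$. By compactness of $C$, there is therefore a constant $c > 1$ such that $(u,G_{z,\tau})$ lies in $\Rel$ over $b \in C$ whenever
\begin{equation}\label{eqn:good}
|z| \ge c, \qquad \text{or} \qquad z \ne 0 \ \text{ and } \ \tau v(b) = 0.
\end{equation}

The mean of $e^{i\alpha\cos\theta}$ over $\theta \in [0,2\pi]$ is the Bessel function $J_0(\alpha)$, which is real, equals $1$ at $0$ and has a positive zero. Choose $\alpha_1 > 0$ with $J_0 > 0$ on $[0,\alpha_1]$ and $J_0(\alpha_1) = 1/c$. For $\alpha \in [0,\alpha_1]$, the loop
\[ z(\alpha,\theta) = e^{i\alpha\cos\theta}/J_0(\alpha) \]
has mean $1$ and does not vanish. Also, $z(0,\theta) = 1$ and $|z(\alpha_1,\theta)| = c$.

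Now let $\alpha : B \to [0,\alpha_1]$ be a function supported in the interior of $C$ and equal to $\alpha_1$ on $\supp a_m$. For $\eps > 0$, the two homotopies
\[ \tau \mapsto G_{z(\tau\alpha,\, \ell/\eps),\,0} \qquad \text{and} \qquad \tau \mapsto G_{z(\alpha,\, \ell/\eps),\,\tau} \]
stay in $\Rel$ by \eqref{eqn:good} and are fixed outside $\supp\alpha$. Together they join $G$ to
\[ G^\eps = du + \iota\big(z(\alpha,\ell/\eps) - 1\big) \otimes d\ell + \sum_{j > m} X_j(u) \otimes a_j\,d\ell_j. \]
By periodicity in $\theta$, the values of $(u,G^\eps)$ over $C$ lie in a compact subset of $\Rel$ that does not depend on $\eps$.

\medskip
\noindent\emph{Step 3: Corrugating $u$.} Put
\[ \gamma(b,\theta) = \int_0^\theta \iota_b\big(z(\alpha(b),\theta') - 1\big)\,d\theta' \ \in \D_{u(b)}. \]
This is periodic in $\theta$ and vanishes for $b \notin \supp\alpha$. Fix a Riemannian metric on $M$ and let $u'(b) = \exp_{u(b)}\big(\eps\,\gamma(b,\ell(b)/\eps)\big)$. Then $u'$ is $O(\eps)$-close to $u$, and
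\[ du' = du + \iota\big(z(\alpha,\ell/\eps) - 1\big) \otimes d\ell + O(\eps). \]
Hence the section
\[ \Big(u',\ du' + \sum_{j > m} X_j(u') \otimes a_j\,d\ell_j\Big) \]
is $O(\eps)$-close to $(u,G^\eps)$ and equals it outside $C$. For small $\eps$, the short geodesics between the two sections in the fibres of $\J \to B$ lie in $\Rel$. This completes the required deformation.
\end{proof}

\end{document}
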